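\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\eHK}{e_{\mathrm{HK}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Limit Hilbert--Kunz multiplicities and dagger closure]{Limit Hilbert--Kunz multiplicities and dagger closure in characteristic zero}
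\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In positive characteristic, the Hilbert--Kunz multiplicity, tight closure and dagger closure detect the same elements. We show that this fails in characteristic zero in every dimension $d\geq 3$. We construct a normal graded domain over a number field, an ideal $I$ and an element $f$ such that $f^p\in I^{[p]}$ modulo almost every prime, although $f$ is not in the dagger closure of $I$. Thus limit Hilbert--Kunz multiplicities do not characterise dagger closure, and tight closure in characteristic zero is not contained in dagger closure. We also prove that one implication survives in all dimensions: adjoining an element of the dagger closure does not change the limit Hilbert--Kunz multiplicity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A singularity of characteristic zero has no Frobenius endomorphism, but one can compute the Hilbert--Kunz multiplicities of its reductions modulo $p$ and let $p\to\infty$. The resulting limits are known for diagonal hypersurfaces \cite{GM10,CSTZ24} and for the simple singularities \cite{CR26}. In \cite{CR26}, Castillo-Rey also begins to carry the general theory over to characteristic zero, with the regularity criterion and several cases of the Watanabe--Yoshida conjecture.

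The theorem that says what the Hilbert--Kunz multiplicity measures is the following one.

\begin{theorem}[Hochster--Huneke, \cite{HH90,HH91}]\label{th:HH}
Let $(S,\m)$ be a complete local domain of characteristic $p>0$, let $I$ be an $\m$-primary ideal, and let $f\in\m$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\eHK(I)=\eHK(I+(f))$;
\item[(b)] $f$ lies in the tight closure $I^*$;
\item[(c)] $f$ lies in the dagger closure $I^\dagger$, that is, $cf\in IS^+$ for nonzero elements $c\in S^+$ of arbitrarily small valuation.
\end{enumerate}
\end{theorem}

Here $S^+$ is the absolute integral closure of $S$. The subject of this article is what becomes of Theorem \ref{th:HH} in characteristic zero.

\subsection{Dagger closure in characteristic zero}
Condition (c) does not mention Frobenius, so it makes sense in every characteristic (Definition \ref{def:dagger}). Conditions (a) and (b) are read through reduction modulo $p$: one asks that the difference of the two multiplicities tend to zero, or that $f\in I^*$ modulo almost every prime. An equivalence with (c) would give these arithmetic conditions a meaning intrinsic to characteristic zero.

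For normal standard graded domains of dimension two, (a) and the graded form of (c) are indeed equivalent. Trivedi identified the limit with an invariant of the syzygy bundle \cite{Tri07}, Brenner showed that this invariant characterises solid closure \cite{Bre04}, and Brenner and St\"abler showed that solid closure equals graded dagger closure \cite{BS13}. In that setting (b) therefore implies (c). The converse fails by the example of Brenner and Katzman \cite{BK06}. In higher dimension, dagger closure is trivial in regular rings containing a field and is contained in solid closure \cite{BS12}, and it captures certain colon ideals \cite{RSS07}. To our knowledge, it was not known whether (a), or even (b), implies (c).

\subsection{Main results}
Neither implication holds, as soon as the dimension is three.

\begin{theorem}[Theorems \ref{th:frobenius} and \ref{th:not_dagger}]\label{th:main}
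Let $d\geq 3$. There exist a number field $K$, a finitely generated normal graded $K$-domain $T$ of dimension $d$ with irrelevant maximal ideal $\m$, a homogeneous $\m$-primary ideal $I$, and a homogeneous element $f$, with the following properties.
\begin{enumerate}
\item For all but finitely many primes $\p$ of $K$, we have $f^p\in I^{[p]}$ in the reduction $T_\p$, where $p$ is the residue characteristic. In particular, $f\in I_\p^*$ and
\[
\eHK(I_\p)=\eHK\big((I+(f))_\p\big).
\]
\item The element $f$ is not in the dagger closure of $I$, either in $T_\m$ or in its completion, for any choice of valuation.
\end{enumerate}
For $d=3$, the ring $T$ is a section ring of a smooth projective surface.
\end{theorem}

Together with \cite{BK06}, this shows that tight closure and dagger closure are incomparable in characteristic zero. The limit Hilbert--Kunz multiplicity, on the other hand, can always be compared with dagger closure.

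\begin{theorem}[Theorem \ref{th:positive}]\label{th:intro_positive}
Let $(S,\m)$ be the local ring of a normal variety over a number field at a rational point, let $I$ be $\m$-primary, and let $f\in\m$. If $f\in I^\dagger$, then
\[
\eHK(I_\p)-\eHK\big((I+(f))_\p\big)\longrightarrow 0\qquad\text{as } p\to\infty.
\]
\end{theorem}

So the elements that leave the limit Hilbert--Kunz multiplicity unchanged include the dagger closure, and from dimension three on they can form a strictly larger ideal.

The example comes from a compact quotient of the complex $2$-ball. In characteristic zero, Bogomolov's theorem prevents a negative twist of its cotangent bundle $\Omega$ from acquiring sections on any finite cover. Modulo $p$, in contrast, $F^*\Omega$ is a quotient of a bundle that differs from a power $\omega^{m}$ of the canonical bundle, with $m\approx p/3$, by a factor of bounded complexity. Negative twists of $F^*\Omega$ therefore have many sections. We turn this discrepancy into a statement about an ideal.

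The auxiliary bundle is not new. It is the extension of Deligne and Illusie \cite{DI87}, or equivalently the inverse Cartier transform \cite{OV07,LSZ15} of Simpson's uniformising Higgs bundle \cite{Sim88}. Langer used it to prove the Miyaoka--Yau inequality in positive characteristic \cite{Lan15}. The bound on its instability is the second fundamental form argument of \cite{SB98,Lan04}, and the use of syzygy bundles to study closure operations follows Brenner \cite{Bre04,BS13}.

We do not settle whether limit Hilbert--Kunz multiplicities exist in general; our statements concern differences and do not depend on it. Nor do we settle whether dagger closure captures colons in characteristic zero.

\section{Preliminaries}\label{sec:prelim}

Throughout, $F$ denotes the absolute Frobenius, $q$ a power of $p$, and $e(-)$ the Hilbert--Samuel multiplicity. Valuations are real-valued, with $v(0)=\infty$.

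\subsection{Reduction mod $p$}
Finitely many schemes of finite type, sheaves and maps over a number field $K$ have a model over a localisation $\cO_K[1/N]$ of its ring of integers. For a prime $\p$ of this ring, of residue characteristic $p$, a subscript $\p$ denotes the geometric fibre of the model. We drop the subscript on sheaves and elements when there is no risk of confusion. \emph{Almost all} $\p$ means all but finitely many. Two models agree at almost all $\p$, and extending the residue field affects neither ideal membership nor the lengths we use. We refer to \cite{HH99} and \cite[Section 2]{CR26} for details.

\subsection{Dagger closure}
Let $(S,\m)$ be a Noetherian normal local domain, and let $S^+$ be its integral closure in an algebraic closure of its fraction field.

\begin{definition}[Dagger closure, \cite{HH91}]\label{def:dagger}
Fix a valuation $v_0$ on the fraction field of $S^+$ that is nonnegative on $S^+$ and positive on $\m$. An element $f\in S$ lies in the \emph{dagger closure} $I^\dagger$ of an ideal $I$ if, for every $\varepsilon>0$, there is $c\in S^+$ with $v_0(c)<\varepsilon$ and $cf\in IS^+$.
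\end{definition}

A valuation on $S$ has many extensions to $S^+$, and it is convenient to treat them all at once.

\begin{notation}
For a valuation $v$ that is nonnegative on $S$ and an element $c\in S^+$, let $\underline v(c)$ be the minimum of $v'(c)$ over all extensions $v'$ of $v$ to the fraction field of $S^+$.
\end{notation}

Clearly $\underline v\geq0$ and $\underline v(c+c')\geq\min\{\underline v(c),\underline v(c')\}$. Also, $\underline v(gc)=v(g)+\underline v(c)$ for $g\in S$.

\begin{lemma}[Comparison of valuations on $S^+$]\label{lm:compare}
Let $c\in S^+$ have minimal polynomial $Z^n+e_1Z^{n-1}+\dots+e_n$, with $e_j\in S$. Then
\[
\underline v(c)=\min_j\frac{v(e_j)}{j}.
\]
In particular, if two nonnegative valuations satisfy $v\geq\kappa w$ on $S$ for some $\kappa>0$, then $\underline v\geq\kappa\,\underline w$ on $S^+$.
\end{lemma}

\begin{proof}
The extensions of $v$ are conjugate. Hence the numbers $v'(c)$ are the values of one fixed extension on the roots of the minimal polynomial. The formula is the smallest slope of the Newton polygon, and the second claim follows from it.
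\end{proof}

\subsection{Three results on surfaces}
We will use the following theorems. Slopes on a surface with ample canonical bundle $\omega$ are taken with respect to $\omega$.

\begin{theorem}[Ball quotients, \cite{Hir83,Yau77}]\label{th:ball}
There is a smooth projective surface $X_0$ over $\overline{\QQ}$ with ample canonical bundle $\omega$ and with $\omega^2=3c_2(X_0)$. Its cotangent bundle $\Omega$ is slope semistable.
\end{theorem}

One can take Hirzebruch's resolved Kummer cover of exponent $5$ of the plane, branched along the complete quadrilateral. The semistability comes from the K\"ahler--Einstein metric, see \cite[Chapter V]{Kob87}.

\begin{theorem}[Bogomolov, \cite{Bog79}]\label{th:bogomolov}
Let $Y$ be a smooth projective surface over an algebraically closed field of characteristic zero. No big line bundle on $Y$ has a nonzero map to $\Omega_Y$.
\end{theorem}

\begin{theorem}[Boundedness, {\cite[Section 4]{Lan04}}]\label{th:bounded}
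Consider a smooth projective morphism of Noetherian schemes with geometrically connected fibres and a relatively ample line bundle. The torsion-free sheaves on its geometric fibres that have a given Hilbert polynomial and whose maximal slope $\mu_{\max}$ is at most a given constant form a bounded family.
\end{theorem}

The base in Theorem \ref{th:bounded} may have mixed characteristic, which is the case we need.

\section{The Frobenius pull-back of the cotangent bundle of a ball quotient}\label{sec:ball}

In this section we show that negative twists of $F^*\Omega$ have enough sections to interpolate on a Frobenius thickening of a finite set. Let $X_0$ be as in Theorem \ref{th:ball}, and fix $\nu\geq1$ such that $\omega^{\nu}$ is very ample. We descend everything to a number field $K$, which we enlarge finitely many times without further comment.

\begin{proposition}[$F^*\Omega$ is a quotient of an almost flat bundle]\label{pr:flat}
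For almost all $\p$ there are a vector bundle $\cW_\p$ of rank three on $X_{0,\p}$ and a surjection
\[
\cW_\p\otimes\omega^{m}\longrightarrow F^*\Omega,\qquad m=\nu\left\lfloor\frac{p}{3\nu}\right\rfloor,
\]
such that the bundles $\cW_\p$ form a bounded family.
\end{proposition}

\begin{proof}
Choose $r$ such that $\Omega^\vee\otimes\omega^r$ is globally generated on $X_0$. For almost all $\p$, this remains true on $X_{0,\p}$, the bundle $\Omega$ remains semistable by openness of semistability, and $X_{0,\p}$ lifts to the Witt vectors of length two. Fix such a $\p$.

\emph{Step 1: the bundle.} Choose liftings of Frobenius on the members $U_\alpha$ of an affine cover. By \cite[Section 2]{DI87}, they give $\cO$-linear maps
\[
\zeta_\alpha\colon F^*\Omega\to\Omega \ \text{ on } U_\alpha,\qquad h_{\alpha\beta}\colon F^*\Omega\to\cO\ \text{ on } U_\alpha\cap U_\beta,
\]
with the following properties. The $h_{\alpha\beta}$ form a cocycle. For every local $1$-form $\eta$, the form $\zeta_\alpha(F^*\eta)$ is closed and represents the image of $\eta$ under the inverse Cartier isomorphism, and
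\[
\zeta_\beta(F^*\eta)-\zeta_\alpha(F^*\eta)=d\,h_{\alpha\beta}(F^*\eta).
\]
Glue the bundles $\cO\oplus F^*\Omega$ on the $U_\alpha$ by $(g,\sigma)\mapsto(g-h_{\alpha\beta}(\sigma),\sigma)$. This gives an extension
\[
0\longrightarrow\cO\longrightarrow\cU\longrightarrow F^*\Omega\longrightarrow0.
\]
Let $\nabla^{\mathrm{can}}$ be the connection on $F^*\Omega$ that kills the sections $F^*\eta$. By the last identity, the formulas
\[
\nabla(g,\sigma)=\big(dg+\zeta_\alpha(\sigma),\ \nabla^{\mathrm{can}}\sigma\big)
\]
glue to a connection on $\cU$. The slope of $\cU$ is $\mu(\cU)=p\,\omega^2/3$.

\emph{Step 2: every saturated $\nabla$-stable subsheaf $0\neq\cN\subsetneq\cU$ has $\mu(\cN)<\mu(\cU)$.} Suppose first that $\cN\cap\cO=0$. Then $\cN$ embeds horizontally in $F^*\Omega$. By Cartier descent, its image contains $F^*\eta$ for some nonzero rational $1$-form $\eta$. The preimage $(g,F^*\eta)$ in $\cN$ is horizontal, so $\zeta_\alpha(F^*\eta)=-dg$ is exact. This contradicts the injectivity of the inverse Cartier isomorphism.

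Hence $\cO\subset\cN$, because $\cN$ is saturated. If $\cN$ has rank one, then $\cN=\cO$ has slope $0$. If $\cN$ has rank two, Cartier descent gives $\cN/\cO=F^*N$ for a subsheaf $N\subset\Omega$ of rank one. By semistability $\deg N\leq\omega^2/2$, so $\mu(\cN)\leq p\,\omega^2/4$.

\emph{Step 3: $\mu_{\max}(\cU)\leq\mu(\cU)+2r\omega^2$.} Let $0=\cN_0\subset\dots\subset\cN_l=\cU$ be the Harder--Narasimhan filtration, with slopes $\mu_1>\dots>\mu_l$. For $0<i<l$ we have $\mu(\cN_i)>\mu(\cU)$, so by Step 2 the $\cO$-linear map
\[
\cN_i\longrightarrow(\cU/\cN_i)\otimes\Omega
\]
induced by $\nabla$ is nonzero. Since $\Omega$ is a subbundle of a sum of copies of $\omega^r$, we obtain a nonzero map $\cN_i\to(\cU/\cN_i)\otimes\omega^r$. Thus $\mu_i\leq\mu_{i+1}+r\omega^2$. The claim follows because $l\leq3$.

\emph{Step 4: boundedness.} Set $\cW_\p=\cU\otimes\omega^{-m}$ and $j=p-3m$, so that $0\leq j<3\nu$. We have $c_1(\cU)=p\,\omega$ and $c_2(\cU)=p^2c_2(X_0)=p^2\omega^2/3$. Therefore
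\[
c_1(\cW_\p)=j\,\omega,\qquad c_2(\cW_\p)=\left(\frac{p^2}{3}-2mp+3m^2\right)\omega^2=\frac{j^2}{3}\,\omega^2.
\]
So only finitely many Hilbert polynomials occur. By Step 3, $\mu_{\max}(\cW_\p)\leq(\nu+2r)\omega^2$, and Theorem \ref{th:bounded} applies.
\end{proof}

Next we pass to a cover on which $\omega$ is a large multiple of a very ample class. This is the construction of Bloch and Gieseker, see \cite[Section 4.1]{Laz04}.

\begin{notation}\label{nt:cover}
Embed $X_0$ in a projective space by $\omega^\nu$. Let $\psi$ be the endomorphism of that space which raises the coordinates to the power $12\nu$, followed by a general linear automorphism. By Kleiman's transversality theorem, $\psi^{-1}(X_0)$ is smooth. Let $X$ be one of its connected components, let $\pi\colon X\to X_0$ be the induced finite map, and let $A=\cO_X(1)$. Thus $A$ is very ample and
\[
\pi^*\omega^\nu\cong A^{12\nu}.
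\]
Set $E=\pi^*\Omega$, and write $G(j)=G\otimes A^j$ for a sheaf $G$ on $X$. Finally, choose $u_1,u_2\in H^0(X,A)$ whose common zero scheme $Z$ is finite. It is nonempty because $A$ is ample.
\end{notation}

\begin{corollary}[Interpolation modulo $p$]\label{cor:interpolation}
Let $Z'\subset X_\p$ be the subscheme defined by $u_1^p$ and $u_2^p$. For almost all $\p$, the restriction map
\[
H^0\big(X_\p,F^*(E(-1))\big)\longrightarrow H^0\big(Z',F^*(E(-1))|_{Z'}\big)
\]
is surjective.
\end{corollary}

\begin{proof}
By Proposition \ref{pr:flat}, the bundle $G=(\pi^*\cW_\p)(12m-p)$ surjects onto $F^*(E(-1))$. Since $Z'$ is affine, it suffices to show that $H^1(G\otimes\mathcal{I}_{Z'})=0$. By the Koszul sequence
\[
0\longrightarrow G(-2p)\longrightarrow G(-p)^{\oplus2}\longrightarrow G\otimes\mathcal{I}_{Z'}\longrightarrow0,
\]
this follows from $H^1(G(-p))=0$ and $H^2(G(-2p))=0$.

Both of these bundles have the form $(\pi^*\cW_\p)(j)$ with $j\geq12m-3p>p-12\nu$. The bundles $\pi^*\cW_\p$ form a bounded family, so Serre vanishing holds for them uniformly. Hence both groups vanish for large $p$.
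\end{proof}

\section{The example and its reductions mod $p$}\label{sec:example}

Let $R=\bigoplus_{j\geq0}H^0(X,A^j)$, a normal graded domain of dimension three with $R_0=K$. We construct forms in $R$ whose syzygies of low degree are the sections of twists of $E$.

Choose $a\geq4$ such that $E^\vee(a)$ is globally generated and $R_{a-1}\to H^0(Z,A^{a-1}|_Z)$ is surjective. Choose $n\geq4$ generating sections of $E^\vee(a)$ and dualise. This gives an exact sequence of vector bundles
\begin{equation}\label{eq:sequence}
0\longrightarrow E(-a)\longrightarrow\cO_X^{\,n}\longrightarrow Q\longrightarrow0.
\end{equation}
The bundle $Q(a)$ is globally generated of rank $n-2$. Hence $n-3$ general sections $\theta_1,\dots,\theta_{n-3}$ of $Q(a)$ are linearly independent outside a finite set. Wedging with them gives a map from $Q$ to a line bundle, and we embed that line bundle in some power $A^b$. The composite $\cO_X^{\,n}\to Q\to A^b$ is given by forms $g_1,\dots,g_n\in R_b$. By construction:
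\begin{enumerate}
\item[(G1)] the map $(g_1,\dots,g_n)$ vanishes on $E(-a)$;
\item[(G2)] at the generic point of $X$, its kernel is the preimage of the span of $\theta_1,\dots,\theta_{n-3}$ in $Q$.
\end{enumerate}

Twisting \eqref{eq:sequence} by $A^{a-1}$ makes $E(-1)$ a subbundle of $\cO_X(a-1)^n$. Take a section of $E(-1)|_Z$ that does not vanish at some point $z\in Z$, and lift it to a vector
\[
y=(y_1,\dots,y_n)\in R_{a-1}^{\,n}.
\]
After renumbering, $y_1(z)\neq0$. We may assume that $z$ is $K$-rational.

\begin{definition}[The example]\label{def:example}
For $d\geq3$, set $T=R[t_1,\dots,t_{d-3}]$, with irrelevant maximal ideal $\m$, and
\[
f=\sum_{i=1}^n y_ig_i,\qquad
I=(u_1,u_2)(g_1,\dots,g_n)+R_{\geq a+b}T+(t_1,\dots,t_{d-3}).
\]
\end{definition}

The ideal $I$ is homogeneous and $\m$-primary, and $f$ has degree $a+b-1$.

\begin{theorem}[The element $f$ is in the Frobenius closure]\label{th:frobenius}
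For almost all $\p$ we have $f^p\in I^{[p]}$ in $T_\p$. Consequently $f\in I_\p^*$ and $\eHK(I_\p)=\eHK((I+(f))_\p)$.
\end{theorem}

\begin{proof}
For almost all $\p$, the ring $R_\p$ is the section ring of $A$ on $X_\p$, and \eqref{eq:sequence} remains an exact sequence of vector bundles.

The image of $y$ in $Q(a-1)$ vanishes on $Z$. Pulling back by Frobenius, the image of $(y_1^p,\dots,y_n^p)$ in $F^*(Q(a-1))$ vanishes on $F^{-1}(Z)=Z'$. So this vector restricts to a section of $F^*(E(-1))$ on $Z'$. By Corollary \ref{cor:interpolation}, that section extends to
\[
(s_1,\dots,s_n)\in H^0\big(X_\p,F^*(E(-1))\big)\subset(R_\p)_{p(a-1)}^{\,n}.
\]
By (G1) we have $\sum s_ig_i^p=0$.

Each $y_i^p-s_i$ vanishes on $Z'$. Since $a\geq4$, we have $H^1(X_\p,A^{p(a-3)})=0$ for large $p$. The Koszul sequence of $u_1^p,u_2^p$ then shows that $y_i^p-s_i\in(u_1^p,u_2^p)R_\p$. Therefore
\[
f^p=\sum_i(y_i^p-s_i)\,g_i^p\in(u_1^p,u_2^p)(g_1^p,\dots,g_n^p)\subset I^{[p]}.
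\]
It follows that $I^{[q]}=(I+(f))^{[q]}$ for all $q\geq p$, which gives the remaining claims.
\end{proof}

\section{The example in characteristic zero}\label{sec:char0}

Let $L$ be any field containing $K$. In this section $R$, $T$ and $X$ denote the base changes to $L$, and $S$ denotes either $T_\m$ or its completion. In both cases $S$ is a normal local domain.

\begin{theorem}[The element $f$ is not in the dagger closure]\label{th:not_dagger}
Let $v_0$ be any valuation as in Definition \ref{def:dagger}. There is $\varepsilon>0$ such that every $c\in S^+$ with $cf\in IS^+$ has $v_0(c)\geq\varepsilon$.
\end{theorem}

The proof uses two auxiliary valuations. The first one measures degree, and the second also measures vanishing at $z$.

\begin{notation}\label{nt:valuations}
Choose real numbers $\tau_1,\dots,\tau_{d-3}>a+b$ such that $1,\tau_1,\dots,\tau_{d-3}$ are linearly independent over $\QQ$. Expand a nonzero $g\in S$ as $\sum g_{j,\alpha}t^\alpha$ with $g_{j,\alpha}\in R_j$, and set
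\[
w(g)=\min\big\{j+\tau\cdot\alpha\big\},\qquad
v(g)=\min\big\{j+(a-1)\ord_z(g_{j,\alpha})+\tau\cdot\alpha\big\}.
\]
The minima run over the nonzero terms, and $\ord_z$ is the order of vanishing of a section at $z$.
\end{notation}

Both functions are valuations, since they are Gauss extensions of the trivial valuation and of $(a-1)\ord_z$ on the function field $L(X)$. By the choice of $\tau$, the minimum defining $w(g)$ is attained by a single term, the \emph{leading term} of $g$. The residue field of $w$ is $L(X)$.

The next lemma is the characteristic zero counterpart of Corollary \ref{cor:interpolation}. It says that the $g_i$ have no syzygies of order less than $a$ in $S^+$, not even approximate ones.

\begin{lemma}[No syzygies of low order]\label{lm:syzygies}
Let $s_1,\dots,s_n\in S^+$ satisfy $\underline w\big(\sum s_ig_i\big)\geq a+b$. Then $\underline w(s_i)\geq a$ for all $i$.
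\end{lemma}

\begin{proof}
Suppose that $\mu=\min_i\underline w(s_i)<a$. Choose an extension $w'$ of $w$ with $\min_iw'(s_i)=\mu$. By Lemma \ref{lm:compare}, $\mu$ is a positive rational multiple of a value of $w$ on $S$. So we can write
\[
\mu=\mu_0+\tau\cdot\gamma,\qquad \mu_0\in\QQ_{\geq0},\quad\gamma\in\QQ_{\geq0}^{d-3}.
\]
In particular $\mu_0<a$.

\emph{Step 1: a syzygy on a cover of $X$.} Fix a nonzero $\ell\in R_1$, with divisor $D$ on $X$. Choose $\lambda\in S^+$ with $\lambda^M=\ell^{M\mu_0}t^{M\gamma}$, where $M$ is a common denominator. Then $w'(\lambda)=\mu$. Let $\sigma_i$ be the class of $s_i/\lambda$ in the residue field of $w'$, which is algebraic over $L(X)$. The $\sigma_i$ are not all zero. Since $w'(\sum s_ig_i)>\mu+b$, we have
\begin{equation}\label{eq:syzygy}
\sum_i\sigma_i\,\frac{g_i}{\ell^b}=0.
\end{equation}

We now bound the poles of $\sigma_i$. Let $e_j$ be the coefficients of the minimal polynomial of $s_i$, so that $w(e_j)\geq j\mu$ by Lemma \ref{lm:compare}. Then $\sigma_i$ is a root of the monic polynomial whose coefficients are the residues of the elements $e_j/\lambda^j$. Such a residue is zero unless $w(e_j)=j\mu$. In that case, by the linear independence of $1,\tau_1,\dots,\tau_{d-3}$, the leading term of $e_j$ is $e_j't^{j\gamma}$ with $e_j'\in R_{j\mu_0}$. The residue is then a root of unity times $e_j'/\ell^{j\mu_0}$. In either case, the $j$-th coefficient has poles bounded by $j\mu_0D$.

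Extend scalars to an algebraic closure of $L$. Choose a smooth projective surface $Y$ and a generically finite dominant morphism $\rho\colon Y\to X$ such that all $\sigma_i$ are rational functions on $Y$. The monic equations give the inequality of $\QQ$-divisors
\begin{equation}\label{eq:poles}
\dv(\sigma_i)+\mu_0\,\rho^*D\geq0\qquad\text{whenever }\sigma_i\neq0.
\end{equation}

\emph{Step 2: the vector $\sigma=(\sigma_i)$ is a rational section of $\rho^*(E(-a))$.} By \eqref{eq:syzygy} and (G2), the image of $\sigma$ in $\rho^*Q$ equals $\sum_j\beta_j\,\theta_j/\ell^a$ for some rational functions $\beta_j$ on $Y$. Suppose that some $\beta_j\neq0$.

The $\theta_j$ are linearly independent at the generic point of every curve of $X$. So \eqref{eq:poles} implies that the $\QQ$-divisor
\[
\dv(\beta_j)+(\mu_0-a)\rho^*D
\]
has nonnegative coefficient along every curve of $Y$ that is not contracted by $\rho$. Contracted curves have degree zero against $\rho^*A$. Intersecting with $\rho^*A$ therefore gives $(\mu_0-a)\deg(\rho)\,A^2\geq0$, which is false. Thus all $\beta_j$ vanish, and the claim follows from \eqref{eq:sequence}.

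\emph{Step 3: a big subsheaf of $\Omega_Y$.} Let $B$ be the coefficientwise minimum of the divisors $\dv(\sigma_i)$ with $\sigma_i\neq0$. Multiplication by $\sigma$ defines a nonzero map $\cO_Y(B)\to\cO_Y^{\,n}$. By Step 2, its composite with $\cO_Y^{\,n}\to\rho^*Q$ vanishes generically, hence everywhere. So it factors through $\rho^*(E(-a))$. Twisting by $\rho^*A^a$, we obtain
\[
\cO_Y(B+a\rho^*D)\longrightarrow\rho^*E=(\pi\rho)^*\Omega\longrightarrow\Omega_Y.
\]
The second arrow is injective, because $\pi\rho$ is generically finite and the characteristic is zero. By \eqref{eq:poles},
\[
B+a\rho^*D\geq(a-\mu_0)\rho^*D,
\]
so the line bundle on the left is big. This contradicts Theorem \ref{th:bogomolov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:not_dagger}]
Let $cf\in IS^+$. Write
\[
cf=\sum_i(u_1c_i+u_2c_i')\,g_i+h,
\]
with $c_i,c_i'\in S^+$ and $h\in(R_{\geq a+b},t_1,\dots,t_{d-3})S^+$. Then $\underline w(h)\geq a+b$. The elements
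\[
s_i=cy_i-u_1c_i-u_2c_i'
\]
satisfy $\sum s_ig_i=h$, so Lemma \ref{lm:syzygies} gives $\underline w(s_1)\geq a$. Since $v\geq w$ on $S$, Lemma \ref{lm:compare} gives $\underline v(s_1)\geq a$.

The forms $u_1$ and $u_2$ have degree one and vanish at $z$, so $v(u_1),v(u_2)\geq a$. Therefore
\[
\underline v(cy_1)=\underline v(s_1+u_1c_1+u_2c_1')\geq a.
\]
The form $y_1$ has degree $a-1$ and does not vanish at $z$, so $v(y_1)=a-1$. We conclude that
\begin{equation}\label{eq:order_one}
\underline v(c)\geq1.
\end{equation}

It remains to compare $v$ with $v_0$. A nonzero $g\in R_j$ satisfies $\ord_z(g)\leq jA^2$, as one sees by intersecting its divisor with a general hyperplane section through $z$. Applying this to leading terms gives
\[
v\leq Cw\ \text{ on } S,\qquad C=1+(a-1)A^2.
\]
Next, let $C'$ bound the values of $w$ on the $t_i$ and on a finite set of homogeneous algebra generators of $R$. Every nonzero $g\in S$ lies in $\m^{\lceil w(g)/C'\rceil}S$, so $v_0\geq v_0(\m)\,w/C'$ on $S$. Here $v_0(\m)>0$, because $\m$ is finitely generated. Thus
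\[
v_0\geq\varepsilon v\ \text{ on } S,\qquad \varepsilon=\frac{v_0(\m)}{CC'}.
\]
By Lemma \ref{lm:compare} and \eqref{eq:order_one}, $v_0(c)\geq\varepsilon\,\underline v(c)\geq\varepsilon$.
\end{proof}

\begin{remark}[The example is present in every absolute integral closure]
Let $S_1$ be any complete local domain of dimension $d\geq3$ containing $\QQ$. By Cohen's theorem it is finite over $L_0[[x_1,\dots,x_d]]$, for a coefficient field $L_0$. If $L$ is a compositum of $L_0$ and $K$, the completion $S$ above is also finite over such a power series ring. Hence $S_1^+\cong S^+$, and the pair $(I,f)$ lives in a module-finite extension of $S_1$.
\end{remark}

\section{Dagger closure preserves the limit Hilbert--Kunz multiplicity}\label{sec:positive}

This section is independent of the previous three. We prove the implication of Theorem \ref{th:HH} that does hold in characteristic zero.

\begin{theorem}\label{th:positive}
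Let $(S,\m)$ be the local ring of a normal variety of dimension $d\geq1$ over a number field at a rational point. Let $I$ be $\m$-primary and let $f\in\m$. If $f\in I^\dagger$, then
\[
\delta_\p:=\eHK(I_\p)-\eHK\big((I+(f))_\p\big)\longrightarrow0\qquad\text{as }p\to\infty.
\]
\end{theorem}

\begin{proof}
Write $\ord$ for the $\m$-adic order. The ring $S$ is analytically irreducible. By Rees's degree formula and the Izumi--Rees theorem \cite{Ree61,Ree89}, there is a constant $C$ such that
\begin{equation}\label{eq:izumi}
e(I;S/gS)\leq C\ord(g)\qquad\text{for all }0\neq g\in\m.
\end{equation}

Fix $\varepsilon>0$, and choose $c\in S^+$ with $v_0(c)<\varepsilon$ and $cf\in IS^+$. Then $c\in S'$ and $cf\in IS'$, where $S'$ is the normalisation of $S$ in a suitable finite Galois extension, of degree $N$ say. Let $J\subset S'$ be the ideal generated by $I$ and the conjugates of $c$. We have $Jf\subset IS'$. All lengths and multiplicities below are computed over $S$, and $e(J)=0$ if $J=S'$.

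\emph{Step 1: $e(J)\leq NC\varepsilon/v_0(\m)$.} By Lemma \ref{lm:compare}, some nonzero coefficient $e_j$ of the minimal polynomial of $c$ has $v_0(e_j)<j\varepsilon$. Hence $\ord(e_j)\leq j\varepsilon/v_0(\m)$. Up to sign, $e_j$ is an elementary symmetric function of degree $j$ in the conjugates of $c$, so $e_j\in J^j$. If $e_j$ is a unit, then $J=S'$ and there is nothing to prove.

Otherwise, choose $x_2,\dots,x_d\in I$ that generate a reduction of $I$ modulo $e_j$. Then $J^j$ contains the parameter ideal $(e_j,x_2^j,\dots,x_d^j)$ of $S$, so
\[
j^d\,e(J)\leq N\,e(e_j,x_2^j,\dots,x_d^j)=Nj^{d-1}\,e(I;S/e_jS).
\]
The claim now follows from \eqref{eq:izumi}.

\emph{Step 2: reduction mod $p$.} For almost all $\p$, the $S_\p$-module $S'_\p$ is generically free of rank $N$, and the inclusion $Jf\subset IS'$ persists. Also $e(J_\p)=e(J)$, by generic freeness applied to the associated graded ring of $J$. The colon ideal $(I^{[q]}S'_\p:f^q)$ contains $J_\p^{[q]}$. Hilbert--Kunz multiplicity is additive in the module and is at most the Hilbert--Samuel multiplicity, so
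\[
N\delta_\p=\lim_{q\to\infty}\frac{\ell\big(S'_\p/(I^{[q]}S'_\p:f^q)\big)}{q^d}
\leq\lim_{q\to\infty}\frac{\ell\big(S'_\p/J_\p^{[q]}\big)}{q^d}\leq e(J).
\]
By Step 1, $0\leq\delta_\p\leq C\varepsilon/v_0(\m)$ for almost all $\p$. Since $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
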